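\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\renewcommand{\aa}{\mathbb{A}}
\newcommand{\rr}{\mathbb{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\BR}{{\rm BR}}
\newcommand{\Sat}{{\rm Sat}}
\newcommand{\UnSat}{{\rm UnSat}}
\newcommand{\ba}{{\mathbf{a}}}
\newcommand{\bb}{{\mathbf{b}}}
\newcommand{\bv}{{\mathbf{v}}}
\newcommand{\bw}{{\mathbf{w}}}
\newcommand{\bx}{{\mathbf{x}}}
\newcommand{\by}{{\mathbf{y}}}
\newcommand{\bz}{{\mathbf{z}}}
\newcommand{\bX}{{\mathbf{X}}}
\newcommand{\bY}{{\mathbf{Y}}}

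\title{Paths to Approximate Equilibrium in Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many algorithms in multi-agent reinforcement learning (MARL) let an agent revise its strategy only when its regret exceeds a tolerance $\epsilon$. The resulting sequences of strategy profiles are called $\epsilon$-satisficing paths. Can such a path always be steered from a given profile to an $\epsilon$-equilibrium? For $\epsilon=0$ this is known in finite normal-form and Markov games. For $\epsilon>0$, the case that accommodates estimation error, it was known for two-player and symmetric games and was open in general. We give a positive answer for every $\epsilon\ge0$ and every number of players $n$. It covers finite normal-form games, discounted Markov games with countably many states, and continuous quasi-concave games. Moreover, $n$ steps always suffice, and this bound is optimal for every $n$ and $\epsilon$. The proof obtains the entire path as one fixed point, and it reveals a dichotomy: either an $\epsilon$-equilibrium can be reached within $n-1$ steps, or every profile can be reached in $n$ steps. As an application, a simple uncoupled random search stops almost surely at an $\epsilon$-equilibrium of any finite normal-form or Markov game.
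\end{abstract}

\section{Introduction}

In an $n$-player game, player $i$ chooses a strategy $x^i\in\XX^i$ and is rewarded according to the profile $\bx=(x^i,\bx^{-i})$. Its \emph{regret} at $\bx$ is the most it could gain by changing $x^i$ alone. A profile at which no regret exceeds $\epsilon$ is an \emph{$\epsilon$-equilibrium}, and driving play to such a profile is a standard goal in multi-agent reinforcement learning (MARL).

One family of algorithms pursues this goal by testing and searching \cite{foster2006,yongacoglu2023}. Each player estimates its own regret, keeps its strategy if the regret is at most $\epsilon$, and experiments otherwise. The sequences of profiles compatible with this rule are the \emph{$\epsilon$-satisficing paths} of Yongacoglu, Arslan, and Y\"uksel \cite{yongacoglu2023}. The rule makes $\epsilon$-equilibria absorbing, but it also restricts the search, because a satisfied player stays put even when its strategy is what keeps the others from equilibrium. If no $\epsilon$-satisficing path leads from the initial profile to an $\epsilon$-equilibrium, then no choice of experiments can succeed.

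Yongacoglu, Arslan, Pavel, and Y\"uksel \cite{yongacoglu2024} proved that this obstruction never occurs in finite normal-form games when $\epsilon=0$. Learning algorithms, however, need a positive tolerance, since regrets are estimated from samples and random search does not land on exact mixed equilibria. The positive case does not follow from the case $\epsilon=0$: raising the tolerance enlarges the target, but it also freezes more players. The following question was left open in \cite{yongacoglu2024}, even for small $\epsilon$, and is raised again in \cite{yongacoglu2024b}.

\begin{center}
\textit{Given a game, a tolerance $\epsilon>0$, and an initial profile, must some $\epsilon$-satisficing path\\ lead from that profile to an $\epsilon$-equilibrium?}
\end{center}

\noindent\textbf{Contributions.} We show that the answer is yes, and we determine the worst-case number of steps. Theorem~\ref{theorem:main} applies to all tolerances, which may differ between players, and to all games with compact convex strategy sets, continuous rewards, and nonempty convex best response sets. If $m<n$ players are satisfied initially, an $\epsilon$-equilibrium can be reached in at most $m+1$ steps. Proposition~\ref{prop:sharp} shows that $m+1$ steps can be necessary, for every $n$, $m$, and $\epsilon$. We deduce a version for finite grids of strategies (Corollary~\ref{cor:grid}) and a random search that converges in every finite normal-form or Markov game (Theorem~\ref{theorem:search}). Finally, we show that convexity of best responses cannot be replaced by existence of equilibria in all subgames, although that assumption suffices up to an arbitrarily small error (Proposition~\ref{prop:nonconvex}).

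\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$ and $u_+=\max\{u,0\}$, and $\Delta_A$ is the set of probability distributions on $A$. Superscripts refer to players and subscripts to time. Products of topological spaces carry the product topology.

\paragraph{Related Work.} Satisficing updates underlie the regret testing procedure of Foster and Young \cite{foster2006} for two players. Germano and Lugosi \cite{germano2007} treated more players by letting satisfied players also switch with small probability, so their process need not follow a satisficing path. Hart and Mas-Colell showed that uncoupled deterministic dynamics of a natural kind cannot converge to equilibrium in all games \cite{hart2003}, and gave positive results for stochastic dynamics in which past actions are observed \cite{hart2006}.

For $\epsilon>0$, the closest results are those of \cite{yongacoglu2023}, where paths to $\epsilon$-equilibrium are constructed in two-player Markov games and in symmetric $n$-player Markov games. That paper also combines such paths with quantization and random search to obtain a learning algorithm for symmetric games. Section~\ref{sec:algorithm} follows this scheme. Satisficing paths in pure strategies, which can fail to reach an existing pure equilibrium, are studied in \cite{yongacoglu2024b}.

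For $\epsilon=0$, the construction of \cite{yongacoglu2024} enlarges the set of unsatisfied players for as long as possible and then jumps to an equilibrium of the subgame among them. It takes at most $n$ steps. Fu, Huang, Wang, and Wang \cite{fu2025} extended existence to finite-state Markov games. Their general theorem, also for $\epsilon=0$, assumes compact convex strategy sets, continuous rewards that are analytic in each player's strategy, and an equilibrium in every subgame. Both proofs rest on an identity principle: a player who best responds exactly on an open set, or at infinitely many fully mixed points of a segment, continues to do so beyond it. There is no such principle for $\epsilon$-best responses, and our proof takes a different route. Its tool is the Kakutani--Fan--Glicksberg theorem \cite{fan1952,glicksberg1952}, applied to whole paths. The use of continuous weights that vanish for satisfied players goes back to Nash's existence proof \cite{nash1951}.

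\section{Regular games}\label{sec:model}

We use one model for games with and without a state. An $n$-player game $\Gamma$ consists of strategy sets $\XX^1,\dots,\XX^n$, a nonempty set $\SS$ of initial states, and reward functions $R^i:\bX\times\SS\to\rr$, where $\bX=\XX^1\times\cdots\times\XX^n$. The game is \emph{stateless} if $\SS$ is a singleton, and we then omit the state. The regret of player $i$ at $\bx$ is
\[
F^i(\bx)=\sup_{s\in\SS}\ \sup_{u\in\XX^i}\big[R^i(u,\bx^{-i},s)-R^i(\bx,s)\big]\ \ge 0,
\]
and its set of best responses is $\BR^i(\bx^{-i})=\{u\in\XX^i:F^i(u,\bx^{-i})=0\}$.

\begin{definition}\label{def:regular}
The game $\Gamma$ is \emph{regular} if the following hold for each player $i$.
\begin{enumerate}[label={\rm(R\arabic*)},leftmargin=3.5em,itemsep=0pt]
\item $\XX^i$ is a nonempty compact convex subset of a locally convex Hausdorff space.
\item $R^i(\cdot,s)$ is continuous on $\bX$ for each $s\in\SS$.
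\item $\BR^i(\bx^{-i})$ is nonempty and convex for each $\bx^{-i}$.
\end{enumerate}
\end{definition}

\noindent\textbf{Examples.} A finite normal-form game with action sets $\aa^i$ is regular: here $\XX^i=\Delta_{\aa^i}$, the expected reward $R^i$ is multilinear, and each best response set is a face of a simplex. More generally, a stateless game satisfying (R1) and (R2) is regular whenever each $R^i$ is quasi-concave in $x^i$. Discounted Markov games in stationary policies are regular as well, as we verify in Appendix~\ref{appendix:markov}.

\subsection{Satisficing Paths}

A \emph{tolerance} is a vector $\epsilon=(\epsilon^1,\dots,\epsilon^n)\in[0,\infty]^n$. A single number stands for the vector with all entries equal to it. Player $i$ is \emph{satisfied} at $\bx$ if $F^i(\bx)\le\epsilon^i$, and \emph{unsatisfied} otherwise. We denote these two sets of players by $\Sat(\bx)$ and $\UnSat(\bx)$.

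\begin{definition}
A profile $\bx$ is an \emph{$\epsilon$-equilibrium} if $\Sat(\bx)=[n]$. A $0$-equilibrium is called a \emph{Nash equilibrium}.
\end{definition}

\begin{definition}[\cite{yongacoglu2023}]
A sequence $\bx_1,\dots,\bx_{k+1}$ in $\bX$ is an \emph{$\epsilon$-satisficing path} with $k$ steps if, for all $t\in[k]$ and $i\in[n]$,
\[
i\in\Sat(\bx_t)\ \Longrightarrow\ x^i_{t+1}=x^i_t .
\]
We then say that $\bx_{k+1}$ is \emph{reachable} from $\bx_1$ in $k$ steps. The game has the \emph{$\epsilon$-satisficing paths property} if some $\epsilon$-equilibrium is reachable from each profile.
\end{definition}

An unsatisfied player may choose any strategy, including its current one. A profile that is reachable in $k$ steps is therefore reachable in any larger number of steps.

\section{Existence of paths in regular games}\label{sec:result}

\begin{theorem}\label{theorem:main}
Let $\Gamma$ be a regular $n$-player game, let $\epsilon$ be any tolerance, and let $\bx_1$ be a profile at which exactly $m$ players are satisfied. Then at least one of the following holds.
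\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item Some $\epsilon$-equilibrium is reachable from $\bx_1$ in $m$ steps.
\item Every profile $\bz\in\bX$ is reachable from $\bx_1$ in $m+1$ steps.
\end{enumerate}
In particular, $\Gamma$ has the $\epsilon$-satisficing paths property, and an $\epsilon$-equilibrium is reachable from $\bx_1$ in $\min\{m+1,n\}$ steps.
\end{theorem}

The number of steps cannot be reduced, even in the simplest games.

\begin{proposition}\label{prop:sharp}
Let $0\le m<n$ and $\epsilon\in[0,\infty)$. There are an $n$-player normal-form game with two actions per player and a profile with exactly $m$ satisfied players from which no $\epsilon$-equilibrium is reachable in $m$ steps.
\end{proposition}

\noindent\textbf{Proof sketch.} Suppose that (a) fails, and fix a target $\bz$. We look for a path along which each player behaves as follows. It waits at its initial strategy until it is unsatisfied for the first time. It then looks ahead to the next time at which it will be unsatisfied, and adopts a best response to the profile that will be played at that time. If there is no such time, it adopts its target strategy $z^i$. On such a path nobody is unsatisfied twice, since a player who has prepared a best response is satisfied when the time comes. But somebody is unsatisfied at each of the first $m+1$ profiles, because (a) fails. By then all players have had their turn, and the path has arrived at $\bz$.

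This description is circular, and it is discontinuous in the path. We resolve the circularity with a fixed point theorem. To obtain continuity, we replace the indicator of being unsatisfied by a continuous \emph{gate}. The gates are chosen in advance, one period at a time, so that at least one of them is fully open in each period. This is what allows us to reach the tolerance $\epsilon$ exactly, without a limiting argument.

\medskip
\noindent\textbf{Additional notation.} Let $S^i=\{\bx\in\bX:F^i(\bx)\le\epsilon^i\}$ be the set of profiles at which player $i$ is satisfied. It is the intersection over $u\in\XX^i$ and $s\in\SS$ of the sets
\[
\{\bx: R^i(u,\bx^{-i},s)-R^i(\bx,s)\le\epsilon^i\},
\]
so it is closed by (R2). The case $\epsilon^i=0$ shows that $\BR^i$ has a closed graph. We use the Kakutani--Fan--Glicksberg theorem \cite{fan1952,glicksberg1952} in the following form: \emph{a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself, with closed graph and nonempty convex values, has a fixed point.} Applied to $\bx\mapsto\prod_i\BR^i(\bx^{-i})$, it shows that every regular game has a Nash equilibrium.

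\subsection{Proof of Theorem~\ref{theorem:main}}

\begin{proof}
Assume that (a) fails, so that in particular $m<n$. Put $T=m+1$ and fix $\bz\in\bX$. We will construct an $\epsilon$-satisficing path $\bx_1,\dots,\bx_{T+1}$ with $\bx_{T+1}=\bz$. The gates are supplied by the following lemma, which is proved in Appendix~\ref{appendix:gates}.

\begin{lemma}\label{lemma:gates}
If {\rm(a)} fails, there are continuous functions $\varphi^i_t:\bX\to[0,1]$, for $i\in[n]$ and $t\in[T]$, with the following properties.
\begin{enumerate}[label={\rm(G\arabic*)},leftmargin=3.5em,itemsep=0pt]
\item $\varphi^i_t$ vanishes on $S^i$.
\item $\varphi^i_1(\bx_1)=1$ for every $i\in\UnSat(\bx_1)$.
\item Let $\bw_1,\dots,\bw_T$ be any profiles such that $\bw_1=\bx_1$ and such that $w^i_{t+1}=w^i_t$ whenever $t<T$ and $\varphi^i_t(\bw_t)=0$. Then $\max_{i}\varphi^i_t(\bw_t)=1$ for every $t\in[T]$.
\end{enumerate}
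\end{lemma}

\noindent\textbf{Step 1: a fixed point.} Let $\omega=(\bw_1,\dots,\bw_T,\bb_1,\dots,\bb_T)$ range over the compact convex set $\bX^{2T}$. For each player $i$ and $t\in[T]$, put $\lambda^i_t=\varphi^i_t(\bw_t)$. Define numbers $\alpha^i_t\in[0,1]$ forward in time, and strategies $y^i_t\in\XX^i$ backward in time, by
\begin{align}
\alpha^i_1&=0, & \alpha^i_{t+1}&=\max\{\alpha^i_t,\lambda^i_t\} &&(t\in[T]),\label{eq:forward}\\
y^i_{T+1}&=z^i, & y^i_t&=(1-\lambda^i_t)\,y^i_{t+1}+\lambda^i_t\,b^i_t &&(t\in[T]).\label{eq:backward}
\end{align}
Thus $\alpha^i_t$ measures how far the gate of player $i$ has opened before time $t$, and $y^i_t$ is the strategy that it prepares for the future. Combine them into
\begin{equation}\label{eq:path}
v^i_t=(1-\alpha^i_t)\,x^i_1+\alpha^i_t\,y^i_t\ \in\XX^i \qquad (t\in[T+1]).
\end{equation}
Each $\bv_t$ is a continuous function of $\omega$. Hence the correspondence
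\[
\Psi(\omega)=\{(\bv_1,\dots,\bv_T)\}\times\prod_{t=1}^T\prod_{i=1}^n\BR^i(\bw_t^{-i})\ \subseteq\bX^{2T}
\]
has a closed graph, and its values are nonempty and convex by (R3). Fix a point $\omega\in\Psi(\omega)$. Since $\alpha^i_1=0$, we have $\bv_1=\bx_1$, so we may write $\bx_t=\bv_t$ for all $t\in[T+1]$. The fixed point property gives $\bw_t=\bx_t$ for $t\in[T]$, and so
\begin{equation}\label{eq:fixed}
\lambda^i_t=\varphi^i_t(\bx_t)\quad\text{and}\quad b^i_t\in\BR^i(\bx_t^{-i})\qquad(i\in[n],\ t\in[T]).
\end{equation}

\noindent\textbf{Step 2: the path is $\epsilon$-satisficing.} Suppose that $\varphi^i_t(\bx_t)=0$. Then \eqref{eq:forward} gives $\alpha^i_{t+1}=\alpha^i_t$, and \eqref{eq:backward} gives $y^i_{t+1}=y^i_t$. By \eqref{eq:path}, $x^i_{t+1}=x^i_t$. In view of (G1), the sequence $\bx_1,\dots,\bx_{T+1}$ is an $\epsilon$-satisficing path. Its first $T$ terms also meet the hypothesis of (G3), so each of the sets
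\[
I_t=\{i\in[n]:\lambda^i_t=1\},\qquad t\in[T],
\]
is nonempty.

\medskip
\noindent\textbf{Step 3: the sets $I_t$ are pairwise disjoint.} Suppose that $i\in I_k\cap I_t$ with $k<t$. From $\lambda^i_k=1$ we get $\alpha^i_t=1$, and hence $x^i_t=y^i_t$. From $\lambda^i_t=1$ we get $y^i_t=b^i_t$. By \eqref{eq:fixed}, $x^i_t$ is a best response to $\bx^{-i}_t$, so $\bx_t\in S^i$. Now (G1) gives $\lambda^i_t=0$, a contradiction.

\medskip
\noindent\textbf{Step 4: the path ends at $\bz$.} By (G2), $|I_1|\ge n-m$. The $m$ sets $I_2,\dots,I_T$ are nonempty and disjoint from $I_1$ and from each other. It follows that $I_1\cup\dots\cup I_T=[n]$. Therefore $\alpha^i_{T+1}=1$ for every $i$, and \eqref{eq:path} gives $x^i_{T+1}=y^i_{T+1}=z^i$. This proves (b).

\medskip
For the last assertion of the theorem, note that if $m=n$, then $\bx_1$ is itself an $\epsilon$-equilibrium. If $m<n$, then either (a) holds or we can apply (b) with $\bz$ a Nash equilibrium.
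\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}}

\begin{proof}
Let $k=n-m$ and $K=1+4\epsilon$. Each player chooses $a^i\in\{0,1\}$. Player $i$ receives $Ka^i$ if $i\le k$, and $Ka^{i-1}a^i$ if $i>k$. Identifying $x^i$ with the probability of action $1$, we have
\[
F^i(\bx)=K(1-x^i)\quad(i\le k),\qquad F^i(\bx)=Kx^{i-1}(1-x^i)\quad(i>k).
\]
At $\bx_1=(0,\dots,0)$, the satisfied players are exactly $k+1,\dots,n$.

At an $\epsilon$-equilibrium, $1-x^k\le\epsilon/K<1/2$. If $i>k$ and $x^{i-1}>1/2$, then also $1-x^i\le2\epsilon/K<1/2$. Hence every $\epsilon$-equilibrium has $x^n>1/2$.

On the other hand, a player $i>k$ is satisfied whenever $x^{i-1}=0$. By induction on $j=0,\dots,m$, every $\epsilon$-satisficing path from $\bx_1$ has $x^{k+j}_t=0$ for all $t\le j+1$. Taking $j=m$ shows that $x^n$ is still $0$ after $m$ steps.
\end{proof}

\subsection{Algorithmic insights from Theorem~\ref{theorem:main}}\label{sec:algorithm}

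Paths with a positive tolerance can be rounded, which makes them available to a search over finitely many strategies. Throughout this subsection, $\Gamma$ is regular and $\SS$ is finite, so that each $F^i$ is real-valued and continuous.

\begin{definition}
A product $\bY=\YY^1\times\cdots\times\YY^n$ of finite sets $\YY^i\subseteq\XX^i$ is an \emph{$\eta$-grid} if there are maps $q^i:\XX^i\to\YY^i$, each equal to the identity on $\YY^i$, such that $q=(q^1,\dots,q^n)$ satisfies $|F^j(q(\bx))-F^j(\bx)|\le\eta$ for all $j\in[n]$ and $\bx\in\bX$.
\end{definition}

In a finite normal-form or Markov game, uniform continuity shows that for each $\eta>0$ all sufficiently fine quantizations are $\eta$-grids. For normal-form games with rewards in $[0,1]$, one grid serves all games of a given size. Indeed, $F^j$ is then a maximum of expectations of $[-1,1]$-valued functions, so $|F^j(\bx)-F^j(\by)|\le\sum_i\|x^i-y^i\|_1$. The strategies whose probabilities are multiples of $1/N$ therefore form an $\eta$-grid with $\eta=\sum_i|\aa^i|/N$.

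\begin{corollary}\label{cor:grid}
Let $\bY$ be an $\eta$-grid and $\epsilon$ a tolerance. From every $\by_1\in\bY$, there is an $\epsilon$-satisficing path in $\bY$ with $n$ steps that ends at an $(\epsilon+2\eta)$-equilibrium.
\end{corollary}

\begin{proof}
Theorem~\ref{theorem:main} gives an $(\epsilon+\eta)$-satisficing path $\bx_1=\by_1,\bx_2,\dots,\bx_{n+1}$ ending at an $(\epsilon+\eta)$-equilibrium. Put $\by_t=q(\bx_t)$. If $F^i(\by_t)\le\epsilon^i$, then $F^i(\bx_t)\le\epsilon^i+\eta$, so $x^i_{t+1}=x^i_t$ and $y^i_{t+1}=y^i_t$. Finally, $F^i(\by_{n+1})\le F^i(\bx_{n+1})+\eta\le\epsilon^i+2\eta$ for all $i$.
\end{proof}

The endpoint in Corollary~\ref{cor:grid} may leave some players slightly unsatisfied, so it need not be absorbing. One bit of memory per player repairs this, much as mood variables are used in trial and error learning \cite{young2009}. Fix a number $\epsilon>0$ and consider the following \emph{two-tolerance search}. Player $i$ holds a strategy $y^i\in\YY^i$ and a private tolerance $\tau^i\in\{\epsilon/2,\epsilon\}$. In each period it keeps the pair $(y^i,\tau^i)$ if $F^i(\by)\le\tau^i$. Otherwise it draws a new pair uniformly from $\YY^i\times\{\epsilon/2,\epsilon\}$, independently of the other players and of the past.

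\begin{theorem}\label{theorem:search}
Let $\bY$ be an $(\epsilon/4)$-grid. From any initial state, the two-tolerance search almost surely becomes constant after finitely many periods, and its final profile is an $\epsilon$-equilibrium.
\end{theorem}

\begin{proof}
The search is a finite Markov chain with state $(\by,\tau)$. Call a state \emph{settled} if $F^i(\by)\le\tau^i$ for all $i$. Settled states are absorbing, and their profiles are $\epsilon$-equilibria. It suffices to show that from each state the chain reaches a settled state with positive probability. Note that any player keeps its current pair with positive probability, whether or not it redraws.

Given $(\by,\tau)$, let $L=\{i:\tau^i=\epsilon/2\}$. Apply Corollary~\ref{cor:grid} with tolerance $\epsilon/2$ for the players in $L$ and $\infty$ for the others. On the resulting path, a player changes its strategy only if it belongs to $L$ and its regret exceeds $\epsilon/2$. Hence the chain follows this path, with $\tau$ unchanged, with positive probability. The endpoint $\by'$ satisfies $F^i(\by')\le\epsilon$ for all $i\in L$.

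\smallskip
\noindent\textbf{Case 1:} $F^j(\by')\le\epsilon$ also for all $j\notin L$. With positive probability, all players who redraw keep their strategies and select the tolerance $\epsilon$. The new state is settled.

\smallskip
\noindent\textbf{Case 2:} $F^j(\by')>\epsilon$ for some $j\notin L$. With positive probability, player $j$ selects the tolerance $\epsilon/2$ while all other players keep their pairs. This enlarges $L$, and we repeat the argument from the new state.

\smallskip
Case 2 can occur at most $n$ times, so we eventually arrive at Case 1.
\end{proof}

To run this search, a player needs only to compare its own regret with its own tolerance. The game need not be symmetric or generic, and no player ever abandons a strategy that passes its test.

\section{Discussion}\label{sec:discussion}

\subsection*{On Markov games}

In a discounted Markov game, the strategies are stationary policies and $R^i(\bx,s)$ is the expected discounted return from the initial state $s$. An $\epsilon$-equilibrium in our sense is then a stationary Markov perfect $\epsilon$-equilibrium. Returns are in general neither multilinear nor quasi-concave in the policies, but Theorem~\ref{theorem:main} asks only that the set of \emph{optimal} policies be convex. Appendix~\ref{appendix:markov} therefore yields the following.

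\begin{corollary}\label{cor:markov}
In a discounted $n$-player Markov game with finitely or countably many states, finite action sets, and bounded rewards, a Markov perfect $\epsilon$-equilibrium is reachable in $n$ steps from every stationary policy profile, for every tolerance $\epsilon$.
\end{corollary}

For finite state spaces, this contains the existence results of \cite{yongacoglu2023} for two-player and symmetric games and that of \cite{fu2025} for $\epsilon=0$.

\subsection*{On the role of convexity}

A \emph{subgame} of a stateless game is obtained by fixing the strategies of some, possibly none, of the players. Instead of (R3), the general theorem of \cite{fu2025} assumes analytic rewards and a Nash equilibrium in every subgame. That theorem is not a special case of ours, and one may ask whether equilibria in all subgames would be enough without either convexity or analyticity. This is true up to an arbitrarily small error, but not exactly. The proof is in Appendix~\ref{appendix:nonconvex}.

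\begin{proposition}\label{prop:nonconvex}
Consider stateless games with nonempty connected compact Hausdorff strategy sets and continuous rewards, in which every subgame has a Nash equilibrium.
\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item In every such game, for all $\epsilon\ge0$ and $\delta>0$, every profile is the start of an $\epsilon$-satisficing path that ends at an $(\epsilon+\delta)$-equilibrium.
\item There is such a game, with four players and $\XX^i=[0,1]$, that does not have the $0$-satisficing paths property.
\end{enumerate}
\end{proposition}

\subsection*{On complexity and dynamics}

Theorem~\ref{theorem:main} and Proposition~\ref{prop:sharp} show that the worst case for $n$ players is exactly $n$ steps, whatever the finite common tolerance.\footnote{For $\epsilon=0$, the upper bound is recorded in \cite{yongacoglu2024} as $T\le n$ for a path $\bx_1,\dots,\bx_T$. It should be read as a bound on the number of steps, since Proposition~\ref{prop:sharp} shows that $n+1$ profiles can be needed.} Short paths need not be easy to find. Ours come from a fixed point theorem and depend on the rewards of all players, and their endpoints solve a problem that is PPAD-hard in general \cite{daskalakis2009}. Likewise, Theorem~\ref{theorem:search} makes no claim of fast convergence. That search is random and discontinuous, so it lies outside the class of dynamics ruled out in \cite{hart2003}.

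\subsection*{Open questions and future directions}

We do not know whether the loss of $2\eta$ in Corollary~\ref{cor:grid} can be avoided on all sufficiently fine grids of a given finite game with $\epsilon>0$. If so, the search of Theorem~\ref{theorem:search} could use a single tolerance. That theorem also assumes exact regret tests. We have not analyzed tests based on sampled rewards, for which the exploration phases of \cite{yongacoglu2023} are a natural starting point.

\section{Conclusion}

Freezing the players whose regret is within tolerance never cuts off all routes to approximate equilibrium in a regular game. From any profile, either an $\epsilon$-equilibrium lies within $n-1$ steps or the whole strategy space lies within $n$ steps. This settles the existence of $\epsilon$-satisficing paths in finite normal-form and Markov games, with the optimal number of steps, and it allows satisficing search to be used without symmetry or a restriction on the number of players.

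\appendix

\section*{Appendix: Proofs of technical results}

\section{Proof of Lemma~\ref{lemma:gates}}\label{appendix:gates}

\begin{proof}
We construct the gates together with nonempty compact sets $Q_1,\dots,Q_T\subseteq\bX$ such that every point of $Q_t$ is reachable from $\bx_1$ in $t-1$ steps. Begin with $Q_1=\{\bx_1\}$, and suppose that $Q_t$ has been defined for some $t\le T$. Since $t-1\le m$ and (a) fails, $\UnSat(\bx)\ne\varnothing$ for every $\bx\in Q_t$.

The space $\bX$ is compact Hausdorff and each $S^i$ is closed. For each $\bx\in Q_t$ and $i\in\UnSat(\bx)$, Urysohn's lemma thus gives a continuous function $h^i_{\bx}:\bX\to[0,1]$ that vanishes on $S^i$ and equals $1$ at $\bx$. Put $h^i_{\bx}\equiv0$ for $i\in\Sat(\bx)$. The open sets $\{\max_ih^i_{\bx}>2/3\}$, for $\bx\in Q_t$, cover $Q_t$. Choose a finite subcover, indexed by $P_t\subseteq Q_t$, and define
\[
h^i_t=\max_{\bx\in P_t}h^i_{\bx},\qquad
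\varphi^i_t=\min\{1,(3h^i_t-1)_+\},\qquad
C^i_t=\{\bx\in\bX:h^i_t(\bx)\ge1/3\}.
\]
The set $C^i_t$ is closed and disjoint from $S^i$, and $\varphi^i_t$ is continuous and vanishes outside $C^i_t$. This gives (G1). By the choice of the subcover,
\begin{equation}\label{eq:open-gate}
\max_i\varphi^i_t(\bx)=1\qquad\text{for all }\bx\in Q_t.
\end{equation}
For $t=1$ we have $P_1=\{\bx_1\}$, so $h^i_1(\bx_1)=1$ for all $i\in\UnSat(\bx_1)$. This gives (G2).

If $t<T$, let $Q_{t+1}$ be the projection onto the second factor of
\[
\big\{(\bx,\by)\in Q_t\times\bX:\ \text{for each } i,\ \ \bx\in C^i_t\ \text{ or }\ y^i=x^i\big\}.
\]
This set is closed in $\bX\times\bX$, so $Q_{t+1}$ is compact, and it contains $Q_t$. Since $C^i_t\cap S^i=\varnothing$, each pair $(\bx,\by)$ in the set is an $\epsilon$-satisficing step. Every point of $Q_{t+1}$ is therefore reachable in $t$ steps, which completes the induction.

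Finally, let $\bw_1,\dots,\bw_T$ be as in (G3). Then $\bw_1\in Q_1$. If $t<T$ and $\bw_t\in Q_t$, then each player $i$ with $w^i_{t+1}\ne w^i_t$ has $\varphi^i_t(\bw_t)>0$, and hence $\bw_t\in C^i_t$. Thus $\bw_{t+1}\in Q_{t+1}$. So $\bw_t\in Q_t$ for all $t\in[T]$, and (G3) follows from \eqref{eq:open-gate}.
\end{proof}

\section{Markov games: model and proof of Corollary~\ref{cor:markov}}\label{appendix:markov}

A discounted Markov game has a finite or countable state space $\SS$, finite action sets $\aa^i$, bounded stage rewards $r^i(s,\ba)$, transition probabilities $\TT(s'\mid s,\ba)$, and a discount factor $\gamma\in(0,1)$. A stationary policy for player $i$ is an element $x^i$ of $\XX^i=(\Delta_{\aa^i})^{\SS}$. In state $s$, the players draw their actions independently from the distributions $x^i(\cdot\mid s)$. The reward $R^i(\bx,s)$ is the expectation of $\sum_{t\ge1}\gamma^{t-1}r^i(s_t,\ba_t)$ given $s_1=s$. By Theorem~\ref{theorem:main}, it suffices to check that this game is regular.

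\begin{proof}[Proof of regularity]
The set $\XX^i$ is a compact convex metrizable subset of $\rr^{\SS\times\aa^i}$ with the product topology. This gives (R1).

For (R2), let $V_0=0$ and
\[
V_{k+1}(\bx,s)=\sum_{\ba}\ \prod_{j=1}^n x^j(a^j\mid s)\Big[r^i(s,\ba)+\gamma\sum_{s'}\TT(s'\mid s,\ba)V_k(\bx,s')\Big].
\]
These functions are uniformly bounded. By induction and dominated convergence, each $V_k(\cdot,s)$ is continuous. Since $|V_k-R^i|\le\gamma^k\sup|r^i|/(1-\gamma)$, the function $R^i(\cdot,s)$ is continuous too.

For (R3), fix $\bx^{-i}$. Player $i$ faces a discounted Markov decision process with countably many states, finitely many actions, and bounded rewards. We use two standard facts about such processes \cite[Chapter~6]{puterman1994}. The optimal value $V^*$ is bounded and satisfies $V^*(s)=\max_aQ^*(s,a)$, where $Q^*(s,a)$ is the expected stage reward of $a$ plus $\gamma$ times the expected value of $V^*$ at the next state. Also, the value of a stationary policy is the unique bounded solution of its evaluation equation. It follows that $x^i$ has value $V^*$ at all states if and only if $\sum_ax^i(a\mid s)Q^*(s,a)=V^*(s)$ for all $s$. Such policies exist, and so
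\[
\BR^i(\bx^{-i})=\prod_{s\in\SS}\big\{p\in\Delta_{\aa^i}:\ p\text{ is supported on }\operatorname*{argmax}_{a}Q^*(s,a)\big\},
\]
which is nonempty and convex.
\end{proof}

\section{Proof of Proposition~\ref{prop:nonconvex}}\label{appendix:nonconvex}

\begin{proof}[Proof of {\rm(i)}]
The regrets $F^i$ are continuous. It therefore suffices to find an $\epsilon$-equilibrium in the closure $K$ of the set of profiles reachable from the initial profile.

If $\bx\in K$ and $i\in\UnSat(\bx)$, then $i$ is also unsatisfied at all reachable profiles near $\bx$. Hence $(u,\bx^{-i})\in K$ for every $u\in\XX^i$. Call player $i$ \emph{free} at $\bx\in K$ if $\bx$ has an open product neighbourhood $W=\prod_jW^j$ within which membership in $K$ does not depend on coordinate $i$. Let $L(\bx)$ be the set of free players. The preceding observation, applied in a neighbourhood where $i$ is unsatisfied, shows that $\UnSat(\bx)\subseteq L(\bx)$. By definition, $L(\bx)\subseteq L(\by)$ for all $\by\in K$ sufficiently near $\bx$.

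Choose $\bx\in K$ so that $L=L(\bx)$ is minimal under inclusion. Let
\[
H=\{\by\in\bX:y^j=x^j\text{ for all }j\notin L\},\qquad A=\{\by\in H\cap K:L(\by)=L\}.
\]
A point $\by$ in the closure of $A$ lies in $H\cap K$ and has $L(\by)\subseteq L$. By minimality it belongs to $A$, so $A$ is closed.

Next, each $\by\in A$ has an open product neighbourhood $W$ with $K\cap W=\big(\prod_{i\in L}W^i\big)\times P$, where $P$ is a set in the remaining coordinates. Every $\by'\in H\cap W$ lies in $K$, and all players in $L$ are free at $\by'$. Whether a player outside $L$ is free at $\by'$ is determined by $P$ near the point $(x^j)_{j\notin L}$, so the answer is the same as at $\by$. Thus $A$ is open in $H$.

Since $H$ is connected and $\bx\in A$, we obtain $A=H$. In particular, $H\subseteq K$, and the players outside $L$ are satisfied throughout $H$. A Nash equilibrium of the subgame among the players in $L$ now gives an $\epsilon$-equilibrium in $H$. If $L$ is empty, $\bx$ itself is one.
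\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Call two players $i,j\in[4]$ \emph{distant} if $|i-j|\ge2$. Let $D$ be the open subset of $\bX=[0,1]^4$ on which no two distant players both play $0$. For $\bx\in D$, put
\[
\mu^i=\min\{x^j:j\text{ is distant from }i\},\qquad g^i=\frac{(\mu^i-2x^i)_+}{\mu^i+x^i}.
\]
The denominator is positive on $D$, so $g^i:D\to[0,1]$ is continuous. We have $g^i=1$ if $x^i=0$, and $g^i=0$ if $x^i\ge1/2$. Moreover, $g^ig^j=0$ for distant $i$ and $j$, since $2x^i<x^j$ and $2x^j<x^i$ cannot both hold. Define
\[
f_-=1+\max\{g^3,2g^4\},\qquad f_+=4-\max\{2g^1,g^2\}.
\]
If $g^1>0$, then $f_-=1$. If $g^4>0$, then $f_+=4$. If $g^1=g^4=0$, then $f_-\le2$ and $f_+\ge3$. In all cases $1\le f_-\le f_+\le4$. Let
\[
\theta=\sin^2\!\big(2\pi(x^1+x^2+x^3+x^4)\big),\qquad f=(1-\theta)f_-+\theta f_+ .
\]
The function $\theta$ takes both values $0$ and $1$ as any one coordinate ranges over $[1/2,1]$. Finally, define the open sets and continuous rewards
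\[
U^i=\{\bx\in D:|f(\bx)-i|<1\},\qquad R^i(\bx)=-\operatorname{dist}(\bx,\bX\setminus U^i).
\]

\noindent\textbf{Every subgame has a Nash equilibrium.} Let $J\subseteq[4]$ be nonempty, and fix the strategies of the players outside $J$. We show that the players in $J$ can choose a profile outside $\bigcup_{j\in J}U^j$. They then all receive the largest possible reward, $0$.

If $J$ contains a distant pair, those two players can leave $D$ by playing $0$. Otherwise, let all players in $J$ play $1$. If this profile is outside $D$, we are done. If not, it stays in $D$ as any player in $J$ varies over $[1/2,1]$.

Suppose that $2\in J$, so $4\notin J$, and vary $x^2$ over $[1/2,1]$. Then $g^2=0$ and $g^1$ is constant. If $g^1=0$, then $f_+=4$ and we can attain $f=4$. If $g^1>0$, then $1\notin J$ and $f_-=1$, and we can attain $f=1$. If instead $J=\{1\}$, varying $x^1$ gives $g^1=0$ and $f_+\ge3$, and we can attain $f\ge3$. In each case $|f-j|\ge1$ for all $j\in J$. The remaining sets $\{3\}$, $\{3,4\}$, and $\{4\}$ are handled by the same argument with $i$ replaced by $5-i$ and the roles of $f_-$ and $f_+$ exchanged.

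Taking $J=\{i\}$ also shows that, for tolerance $0$, player $i$ is unsatisfied exactly on $U^i$.

\medskip
\noindent\textbf{No Nash equilibrium is reachable from $D$.} Since $f$ takes values in $[1,4]$, the sets $U^i$ cover $D$, so $D$ contains no Nash equilibrium. It remains to show that a $0$-satisficing step from $\bx\in D$ to $\by$ cannot leave $D$.

If $x^i=0$, then $|f(\bx)-i|\le1$. Indeed, for $i=1,2,3,4$ the equality $g^i=1$ gives $f_+\le2$, $f_+\le3$, $f_-\ge2$, and $f_-\ge3$, respectively. If $y^i\ne x^i$, then $\bx\in U^i$, so $|f(\bx)-i|<1$. Now suppose that $y^i=y^j=0$ for distant $i$ and $j$. Each of these two players either played $0$ at $\bx$ or has moved, and at least one has moved because $\bx\in D$. Hence $|i-j|\le|f(\bx)-i|+|f(\bx)-j|<2$, a contradiction. Thus no Nash equilibrium is reachable from, for example, $(1,1,1,1)\in D$.
\end{proof}

\end{document}
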